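\documentclass{appolb}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{The QCD Equation of State --- From Causality Bounds to Optimal Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which stable and causal equations of state can interpolate between the known regions of the QCD phase diagram. The solution holds at any temperature, for any number of chemical potentials and for any constant limit on the speed of sound. We prove that the recently found pairwise bounds are sufficient as well as necessary, and construct the extremal interpolations. We also derive the optimal upper bound on the pressure, which needs only known pressures as input, the optimal bounds following from error bands, and the exact allowed region at fixed densities. The main tool is a strengthening of Jensen's inequality that is equivalent to stability plus causality.
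\end{abstract}

\section{Introduction}

Simulations of heavy ion collisions, supernovae and neutron star mergers all take the Equation of State (EoS) of QCD as an input. Between them, they probe much of the plane spanned by the temperature $T$ and the baryon chemical potential $\mu_B$, only parts of which can be reached from first principles. In the variables of the review \cite{V},
\be
\rho=\sqrt{T^2+\frac{\mu_B^2}{6\pi^2}},\qquad \theta=\arctan\frac{\mu_B}{\sqrt6\,\pi T},
\ee
hadronic and nuclear theory cover small $\rho$, perturbation theory covers large $\rho$, and lattice QCD connects the two at small $\theta$. For intermediate $\rho$ and large $\theta$, that review had to appeal to models or to interpolation \cite{KRV}. Here, we ask exactly which interpolations are possible.

We collect the intensive variables and their conjugate densities into two vectors with $d$ components,
\be
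x=(T,\mu_1,\mu_2,\ldots),\qquad q=\nabla p=(s,n_1,n_2,\ldots),
\ee
so that the enthalpy density is $w=q\cdot x=\varepsilon+p$. Stability makes $p(x)$ convex, and causality limits the adiabatic speed of sound $c_s$.

At $\theta=\pi/2$, the situation is by now well understood. The perturbative pressure is known to four loops \cite{N3LO}, and Komoltsev and Kurkela \cite{KK} have solved the interpolation problem for one chemical potential. The phase-quenched theory provides an upper limit on the pressure \cite{Cohen,MG}, which was combined with causality at $T=0$ in Ref.~\cite{FR}.

At nonzero $T$, three recent works define the state of the art. Gorda, Kurkela and Malik \cite{GKM} apply the cold construction to one adiabat at a time. Mroczek \cite{M} shows that a state $(x,q,p)$ and any known state $(x_b,q_b,p_b)$ must obey
\be
p_b+\frac{(q_b\cdot x)^2-w_b^2}{2w_b}\;\le\;p\;\le\;p_b-\frac{(q\cdot x_b)^2-w^2}{2w},
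\label{window}
\ee
and observes that the lower bound is optimal for a single known state. Altiparmak, Ecker and Rezzolla \cite{AER} write stability and causality as a linear matrix inequality, and solve it numerically within finite ans\"atze. These works leave open whether passing the tests (\ref{window}) guarantees that an EoS exists, or whether conditions involving three or more states are still missing. In addition, the upper bound in Eq.~(\ref{window}) contains the densities $q$ of the model under test, so it is not by itself a bound on the QCD pressure.

We settle both points. Section 2 characterizes all stable EoSs with $c_s\le c$. Section 3 proves that the pairwise conditions are complete, and eliminates the unknown quantities from them to obtain bounds that cannot be improved. Section 4 gives closed formulas and examples. We use standard facts of convex analysis \cite{Rock} throughout.

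\section{Arbitrary $\theta$: From Local Causality to Global Inequalities}

We regard $p$ as a finite convex function on $\mathbb R^d$, continued to negative temperatures by $p(-T,\mu)=p(T,\mu)$. This preserves convexity because $s\ge0$. The reflection, charge conjugation and any flavor permutations one wishes to impose generate a finite linear group $G$, which contains $x\to-x$. We write $|x|$ for a $G$-invariant Euclidean norm.

A \textit{state} of $p$ is a triple $\sigma=(x,q,P)$ with $P=p(x)$ and $q$ a subgradient of $p$ at $x$. At a first order transition, this includes all mixtures of the coexisting phases. The energy density is
\be
\varepsilon(q)=\sup_x\,[\,q\cdot x-p(x)\,].
\ee
We fix a speed limit $0<c\le1$ and define
\be
\gamma=1+c^2,\qquad k=1+\frac1{c^2},\qquad \frac1\gamma+\frac1k=1 .
\ee

Adiabatic compression at fixed composition follows a ray $t\mapsto tq$. With $e(t)=\varepsilon(tq)$, one has $P=te'-e$ and $c_s^2=te''/e'$ on this ray. The condition $c_s\le c$ thus says that $e$ is a concave function of $t^\gamma$, which remains meaningful at phase transitions. We call a finite, even, convex $p$ \textit{admissible} if, for every $q$,
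\be
\sum_i\nu_i\,\varepsilon(t_iq)\le\varepsilon(tq),\qquad t^\gamma=\sum_i\nu_it_i^\gamma .
\label{adm}
\ee
Here and below, the $\nu_i>0$ are finitely many weights with unit sum, $t_i\ge0$, and the value $\varepsilon=+\infty$ is allowed.

The building blocks are the functions $|a\cdot y|^k/k-B$ of $y\in\mathbb R^d$, with $a$ and $B$ constant. We call them \textit{bags}, as they generalize the maximally stiff cold EoS \cite{RR}. The bag through a state $\sigma$ with $w>0$ is
\be
b_\sigma(y)=P+\frac wk\left(\Big|\frac{q\cdot y}{w}\Big|^k-1\right),
\label{bag}
\ee
and for $q=0$ we set $b_\sigma=P$. It has value $P$ and gradient $q$ at $y=x$.

\begin{result}
For a finite, even function $p$, the following are equivalent.
\begin{enumerate}
\item[(i)] $p$ is admissible.
\item[(ii)] $p$ is convex, and each of its states has $w>0$ or $q=0$ and satisfies $b_\sigma\le p$ everywhere.
\item[(iii)] $p$ is the supremum of a family of bags.
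\item[(iv)] For all points $y_i$,
\be
p\Big(\sum_i\nu_it_iy_i\Big)\le\sum_i\nu_i\,p(y_i)\quad\mbox{whenever}\quad\sum_i\nu_it_i^\gamma\le1 .
\label{J}
\ee
\end{enumerate}
\end{result}

For $c=1$, the step from (i) to (ii) is the inequality of Ref.~\cite{M}. To derive it in general, note first that $w\ge p(x)-p(0)\ge0$, since $p$ is even and convex. By definition, $\varepsilon(tq)\ge tw-P$, with equality at $t=1$. The concave function of $t^\gamma$ on the left therefore has slope $w/\gamma$ at $t=1$. It lies below its tangent, so
\be
\varepsilon(tq)\le w-P+\frac w\gamma\,(t^\gamma-1).
\ee
For every $y$ and $t\ge0$, it follows that
\be
p(y)\ge t\,|q\cdot y|-\varepsilon(tq)\ge P-\frac wk+t\,|q\cdot y|-\frac w\gamma\,t^\gamma .
\ee
If $w>0$, the maximum over $t$ is $b_\sigma(y)$. If $w=0$, the finiteness of $p$ forces $q=0$.

Property (ii) implies (iii), because there is a state at every $x$. Next, H\"older's inequality gives
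\be
\Big|\sum_i\nu_it_i\,a\cdot y_i\Big|^k\le\Big(\sum_i\nu_it_i^\gamma\Big)^{k/\gamma}\sum_i\nu_i\,|a\cdot y_i|^k .
\ee
Every bag thus satisfies Eq.~(\ref{J}), and so does every supremum of bags, which proves (iv). Finally, assume (iv). The choice $t_i=1$ gives convexity. With $t>0$ as in Eq.~(\ref{adm}) and $x=\sum_i\nu_i(t_i/t)y_i$, we have
\be
\sum_i\nu_i\,[\,t_iq\cdot y_i-p(y_i)\,]\le tq\cdot x-p(x)\le\varepsilon(tq).
\ee
The supremum over the $y_i$ yields Eq.~(\ref{adm}), completing the proof.

Equation (\ref{J}) contains no derivatives, and several closure properties can be read off from it. Admissibility is preserved by pointwise limits and suprema, as long as these are finite, and hence by Maxwell constructions. It is preserved by forming $F(p_1,\ldots,p_N)$ with $F$ convex and nondecreasing in each argument. It also survives the restriction to a linear subspace and the minimization over some of the chemical potentials, so it applies to neutral matter in $\beta$ equilibrium. Geometrically, the combinations of points in Eq.~(\ref{J}) are those of the Firey sum of convex bodies \cite{Firey}.

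For $c=1$, Eq.~(\ref{J}) can also be derived directly from the partition function, in the spirit of the link between stability in all frames and causality \cite{GAH}. Consider a moving ensemble, with momentum operator $\Pi$ and $\beta^\pm=\beta^0\pm\beta^1>0$. The only input is the standard expression of Lorentz invariance in the thermodynamic limit \cite{Israel},
\be
\frac1V\log{\rm Tr}\,e^{-\beta^0H+\beta^1\Pi+\xi\cdot N}\to\beta^0\,p(T,T\xi),\qquad T=(\beta^+\beta^-)^{-1/2}.
\ee
The left side is convex in $(\beta^+,\beta^-,\xi)$ by H\"older's inequality. Take $y_i=(T_i,\mu_i)$ with $T_i,t_i>0$ and $\sum_i\nu_it_i^2=1$, and set $x=(T,\mu)=\sum_i\nu_it_iy_i$. We average the ensembles
\be
\beta_i^+=\frac{\Lambda}{t_iT_i},\qquad\beta_i^-=\frac{t_i}{\Lambda T_i},\qquad\xi_i=\frac{\mu_i}{T_i}
\ee
with the weights $\nu_it_iT_i/T$. The average is $(\Lambda/T,\,1/(\Lambda T),\,\mu/T)$, so convexity gives
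\be
(\Lambda+\Lambda^{-1})\,p(x)\le\sum_i\nu_i\,(\Lambda+t_i^2\Lambda^{-1})\,p(y_i).
\ee
The infinite boost $\Lambda\to\infty$ produces Eq.~(\ref{J}). The remaining cases follow from continuity, from the monotonicity of $p$ in $|T|$, and from $p(tx)\le p(x)$ for $0\le t\le1$.

Suprema of bags typically have kinks, and their entropy need not vanish at $T=0$. We must therefore check that excluding such features would not lead to better bounds. For twice continuously differentiable ($C^2$) pressures, we use the matrix of Ref.~\cite{AER},
\be
A_p=\begin{pmatrix}\partial^2p&q\\ q^{\sf T}&c^2w\end{pmatrix},
\ee
which is linear in $p$. The Hessian of $b_\sigma$ at $x$ is $qq^{\sf T}/(c^2w)$, so (ii) shows that an admissible $C^2$ function has $A_p\succeq0$. We call $p$ \textit{regular} in a region if it is $C^2$ there, with $A_p\succ0$ for $x\ne0$. A regular, $G$-invariant EoS is strictly stable, has $c_s<c$, has no first order transitions, and obeys the third law because it is even in $T$.

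The function $|x|^K$ with $K>k$ is regular, since the Schur complement of $c^2w$ is $K|x|^{K-2}[\,1+(K-k-1)\hat x\hat x^{\sf T}]\succ0$. It is also admissible, being a convex increasing function of $|x|^k=\sup_{|a|=1}|\langle a,x\rangle|^k$.

We also need the fact that admissibility is a \textit{local} property. Suppose that $f$ is even, and that near every point it either equals an admissible function or is $C^2$ with $A_f\succeq0$. We claim that $f$ is admissible.

Being locally convex, $f$ is convex. We may replace it by $f+\eta|x|^K$ and let $\eta\to0$ at the end. The supremum defining its energy density $\varepsilon(tq)$ is then attained at a unique point $x(t)$, which is continuous in $t$. For $tq\ne0$ this point is nonzero, as zero is the only subgradient at the origin. Let $\sigma$ be the state at $x(t_0)$ with densities $t_0q$. Then $f\ge b_\sigma$ near $x(t_0)$, by (ii) in the first case and by $A_f\succ0$ in the second. For $t$ close to $t_0$, we obtain
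\be
\varepsilon(tq)\le\sup_y\,[\,tq\cdot y-b_\sigma(y)\,]=\frac w\gamma\Big(\frac t{t_0}\Big)^\gamma+\frac wk-P,
\ee
with equality at $t_0$. A continuous function of $t^\gamma$ that is locally touched from above by a straight line at every point is concave, which proves the claim.

\begin{result}
Let $p$ be admissible and $G$-invariant.
\begin{enumerate}
\item[(a)] On any bounded set, $p$ is a uniform limit of regular, admissible, $G$-invariant functions of the form
\be
r(x)=\tau\log\sum_{j=1}^Ne^{b_j(x)/\tau}+\eta|x|^K,\qquad\tau,\eta>0,
\label{soft}
\ee
where the $b_j$ are bags.
\item[(b)] Let $W$ be bounded, open and $G$-invariant, with $0\notin\overline W$, and let $p$ be regular near $\partial W$. Then $p$ is a uniform limit of admissible, $G$-invariant functions that equal $p$ outside $W$ and are regular throughout $W$.
\end{enumerate}
\end{result}

To prove (a), use compactness to choose finitely many of the bags $b_\sigma$, together with their images under $G$, whose maximum is within $\delta$ of $p$ on the given set. The first term of Eq.~(\ref{soft}) differs from this maximum by at most $\tau\log N$. It is admissible by the closure properties, and $C^2$ because $k\ge2$. The second term makes $A_r$ positive definite.

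For (b), we use Richberg's gluing by a smoothed maximum \cite{Richberg}. Let $\mathcal N$ be an invariant open neighborhood of $\partial W$ on which $p$ is regular. Choose a smooth invariant function $0\le\chi\le1$, compactly supported in $W$ and equal to one near $W\setminus\mathcal N$. The support of $\nabla\chi$ is a compact subset of $\mathcal N$, so by locality $p+\delta\chi$ is admissible for small $\delta>0$. By (a), there is a regular invariant $r$ with $|r-p-\delta\chi+\delta/2|<\delta/4$ on $\overline W$. Let $m$ be smooth, even and convex, with $m(z)=|z|$ for $|z|\ge\delta/4$, and put
\be
\tilde p=\tfrac12\,[\,p+r+m(p-r)\,]\ \mbox{ in } W,\qquad \tilde p=p\ \mbox{ elsewhere}.
\ee
Then $\tilde p=p$ near $\partial W$, and $\tilde p=r$ near $W\setminus\mathcal N$. On $W\cap\mathcal N$, the matrix $A_{\tilde p}$ is a convex combination of $A_p$ and $A_r$ plus a positive semidefinite term proportional to $m''$. Hence $\tilde p$ is regular in $W$, admissible by locality, and within $\delta$ of $p$.

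Equation (\ref{soft}) is of independent use. It is stable and causal for \textit{all} values of its parameters and can approximate every admissible EoS, so sampling it requires no causality checks on a grid.

\section{Intermediate $\rho$: From Boundary Data to the Full EoS}

We allow two kinds of input, both $G$-invariant. The first is a nonempty set $S$ of known states, each with $w>0$ or $q=0$, taken \textit{e.g.}~from nuclear theory, the lattice and perturbation theory. The second is an upper limit $\bar p(y)$, which is $+\infty$ where nothing is known. It may include phase-quenched results, and it includes the known pressures in the sense that $\bar p(x)\le P$ for each $(x,q,P)\in S$. We assume that $\bar p$ is finite at all large $|y|$, where perturbation theory applies. This serves only to keep the envelopes below finite; each inequality we derive remains necessary for any subset of the data.

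A \textit{solution} is an admissible, $G$-invariant $p\le\bar p$ whose states include all of $S$. We define
\be
L(y)=\sup_{\sigma\in S}b_\sigma(y).
\ee

\begin{result}
A solution exists if and only if $L\le\bar p$, and $L$ is then the smallest solution. In that case, a further state $\sigma=(x,q,P)$ with $w>0$ belongs to some solution if and only if
\be
L(x)\le P,\qquad b_\sigma\le\bar p,\qquad |q\cdot gx|\le w\ \mbox{ for all } g\in G.
\label{test}
\ee
\end{result}

The construction parallels the interpolation of convex functions by their supporting planes (see \textit{e.g.}~Ref.~\cite{THG}). Any solution obeys $L\le p\le\bar p$ by Result 1(ii). Conversely, suppose that $L\le\bar p$. The convex function $L$ is then finite at large $|y|$, and therefore everywhere. It is invariant, and admissible by Result 1(iii). For $(x,q,P)=\sigma\in S$, we have
\be
P=b_\sigma(x)\le L(x)\le\bar p(x)\le P .
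\ee
Thus $b_\sigma$ touches $L$ from below at $x$, and its gradient $q$ is a subgradient of $L$. This shows that $L$ is a solution.

For the second statement, we add $\sigma$ and its images to $S$, and replace $\bar p$ by $\min(\bar p,P)$ on the orbit of $x$. For the enlarged data, the condition $L\le\bar p$ amounts to the old one together with Eq.~(\ref{test}). The last inequality there is $b_\sigma(gx)\le P$. This completes the proof.

Without flavor symmetries, that last inequality only says that $Ts\ge0$ and $\sum_i\mu_in_i\ge0$. For $c=1$, the other two are the window (\ref{window}). The window is therefore complete: stability and causality imply no further condition, however many states are involved. Three consequences are worth recording.

First, consider any collection of states taken from one admissible, invariant model, such as a part of a merger table. Their mutual conditions hold automatically. If they pass Eq.~(\ref{test}) one at a time, a single solution contains them all.

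Second, for consistent data, an admissible and invariant cold EoS $p_0(\mu)$ is the $T=0$ slice of a solution if and only if
\be
L(0,\mu)\le p_0(\mu)\le\inf_T\bar p(T,\mu).
\ee
Necessity follows from $p(0,\mu)\le p(T,\mu)$, and $\max(L,p_0)$ is an explicit extension. In contrast to the feasibility test of Ref.~\cite{AER}, this criterion involves no ansatz.

Third, suppose that the data are consistent, and that they are known and regular in a collar around the boundary of the unknown region $W$. Applying Result 2(b) to $L$ then gives an EoS that matches the data outside $W$ exactly, susceptibilities included. Inside $W$, it has no first order transition and obeys the third law.

We turn next to the largest possible pressure. Let
\be
U(x)=\inf\Big\{\sum_i\nu_i\,\bar p(y_i)\;:\;x=\sum_i\nu_it_iy_i,\ \ \sum_i\nu_it_i^\gamma\le1\Big\}.
\label{U}
\ee

\begin{result}
If $\bar p$ is bounded below, $U$ is the largest admissible function below $\bar p$, and equals the supremum of all bags below $\bar p$. If $L\le\bar p$, then $U$ is the largest solution, and the pressures that solutions take at $x$ fill exactly the interval $[L(x),U(x)]$.
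\end{result}

The function $U$ is finite, since every $x$ is the midpoint of two points where $\bar p$ is finite. It is invariant, and $U\le\bar p$. By Eq.~(\ref{J}), it lies above every admissible function below $\bar p$.

To see that $U$ is itself admissible, let $x=\sum_i\nu_it_iy_i$ and represent each point as $y_i=\sum_j\nu_{ij}t_{ij}z_{ij}$, as in Eq.~(\ref{U}). The weights $\nu_i\nu_{ij}$ and the factors $t_it_{ij}$ then represent $x$, because
\be
\sum_i\nu_it_i^\gamma\sum_j\nu_{ij}t_{ij}^\gamma\le1 .
\ee
Taking the infimum over the representations of each $y_i$ gives $U(x)\le\sum_i\nu_iU(y_i)$, which is Eq.~(\ref{J}). The statement about bags now follows from Result 1(iii). Finally, $L\le\bar p$ implies $L\le U\le\bar p$, so $U$ contains all the states of $S$. The convex combinations of $L$ and $U$ are solutions that fill the interval, which ends the proof.

Unlike the upper bound in Eq.~(\ref{window}), $U$ contains neither the densities of a model nor those of the data. It can also be evaluated with certified accuracy: any representation of $x$ bounds $U(x)$ from above, and any bag below $\bar p$ bounds it from below. The same function solves the problem when the input is only an error band for the pressure.

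\begin{result}
Let $0\le\underline p\le\bar p$ be invariant limits, with no states prescribed. An admissible, invariant EoS within this band exists if and only if $\underline p\le U$. Its pressure at $x$ can then take exactly the values between $U(x)$ and
\be
\sup\ \frac{\underline p(y)-\sum_{i\notin I}\nu_i\,\bar p(y_i)}{\sum_{i\in I}\nu_i}.
\label{band}
\ee
The supremum runs over all $y$, all representations $y=\sum_i\nu_it_iy_i$ as in Eq.~(\ref{U}), and all nonempty sets $I$ of indices for which $y_i$ is an image of $x$.
\end{result}

The first statement holds because $U$ is the largest admissible function below $\bar p$. Apply it after replacing $\bar p$ by $\min(\bar p,P)$ on the orbit of $x$. It then says that an EoS in the band with $p(x)\le P$ exists if and only if
\be
\underline p(y)\le P\sum_{i\in I}\nu_i+\sum_{i\notin I}\nu_i\,\bar p(y_i)
\ee
for all these representations. The smallest such $P$ is given by Eq.~(\ref{band}), and convex combinations again supply the intermediate values.

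In hydrodynamics, the natural variables are the densities rather than $x$. The allowed region in the $\varepsilon$-$p$ plane at fixed $q$ follows by eliminating $x$ from Eq.~(\ref{test}).

\begin{result}
Let $L\le\bar p$, with $L\to\infty$ at large $|y|$. Let $q\ne0$, $P\ge L(0)$ and $w=\varepsilon+P>0$. Some solution has a state with these values if and only if
\begin{align}
P&\le\bar p(y)-\frac wk\left(\Big|\frac{q\cdot y}w\Big|^k-1\right)\quad\mbox{for all } y,\label{A}\\
w&\le\sum_j\alpha_jR_j,\qquad R_j=w_j\left[1+\frac{k\,(P-P_j)}{w_j}\right]^{1/k},\label{B}
\end{align}
the latter for every decomposition $q=\sum_j\alpha_jq_j$, with $\alpha_j\ge0$, into nonzero densities of states $(x_j,q_j,P_j)\in S$.
\end{result}

Equation (\ref{A}) is the condition $b_\sigma\le\bar p$, which does not involve $x$. The set $\mathcal K=\{L\le P\}$ is compact, convex and invariant, and it is cut out by the inequalities $q_j\cdot x\le R_j$. If $x\in\mathcal K$ and $q\cdot x=w$, Eq.~(\ref{B}) follows at once, which proves necessity.

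For sufficiency, let $\mathcal R(q)$ be the infimum of the right side of Eq.~(\ref{B}). It is sublinear. It is also finite, because the $q_j$ come in pairs $\pm q_j$ and must span $\mathbb R^d$ for $\mathcal K$ to be compact. Hence $\mathcal R$ is the support function of a convex set, and $\mathcal R(q_j)\le R_j$ shows that this set lies in $\mathcal K$. A point $x_0$ maximizing $q\cdot x$ over $\mathcal K$ therefore has $q\cdot x_0\ge\mathcal R(q)\ge w$. The point $x=w\,x_0/(q\cdot x_0)$ lies in $\mathcal K$ and has $q\cdot x=w$. It also obeys $|q\cdot gx|\le w$, since $\pm gx_0\in\mathcal K$. Result 3 now provides the solution.

\section{Large $\theta$: Hot and Dense Nuclear/Quark Matter}

For $c=1$, keeping two terms in Eq.~(\ref{J}) leads to a closed formula. Let $p(y_1)\le p_1$ and $p(y_2)\le p_2$ with $p_1\le p_2$, and write $\lambda_i=\nu_it_i$. The constraint becomes $\lambda_1^2/(1-\nu_2)+\lambda_2^2/\nu_2\le1$. Choosing the smallest allowed $\nu_2$, we find for $\lambda_i\ge0$ and $\lambda_1+\lambda_2\le1$
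\begin{gather}
p(\lambda_1y_1+\lambda_2y_2)\le p_1+\nu(\lambda_1,\lambda_2)\,(p_2-p_1),\label{two}\\
\nu(\lambda_1,\lambda_2)=\tfrac12\Big[1+\lambda_2^2-\lambda_1^2-\sqrt{(1+\lambda_2^2-\lambda_1^2)^2-4\lambda_2^2}\,\Big].\nonumber
\end{gather}
On the line $\lambda_1+\lambda_2=1$, this is ordinary convexity. For points on the $\mu_B$ axis, the choice $t_i=\mu_i/\mu_B$ with $\mu_B^2=\sum_i\nu_i\mu_i^2$ gives convexity in $\mu_B^2$, which is the cold bound of Ref.~\cite{KK}.

As a first application, we strengthen the phase-quenched inequality $p\le p_{\rm PQ}$ at nonzero temperature, for equal quark chemical potentials. At $T=0$, the pressure vanishes up to the onset of nuclear matter at $\mu_0\approx923$~MeV. Taking $y_1=(0,\pm\mu_0)$ and $y_2=(T',\mu')$ gives
\be
p(T,\mu_B)\le\nu\left(\frac{|\mu_B-\mu'T/T'|}{\mu_0},\,\frac T{T'}\right)p_{\rm PQ}(T',\mu'),
\ee
whenever the two arguments of $\nu$ sum to at most one. For $3m_\pi/2<\mu_B<\mu_0$, the right side vanishes as $T^2$ at low temperature. In the same limit, $p_{\rm PQ}(T,\mu_B)$ stays positive because of pion condensation, while convexity alone gives a bound linear in $T$. The best bound of this type is $U$, with $\bar p$ the smaller of $p_{\rm PQ}$ and the known pressures.

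For two numerical illustrations, we use the central values for $\beta$-equilibrated matter in Table I of Ref.~\cite{GKM}. Its eight anchors are labeled by $\hat s=s/n_B$ and $h=w/n_B=\mu_B+\hat sT$. The three that we need are
\begin{center}
\begin{tabular}{lcccc}
\hline
anchor & $n_B$ [fm$^{-3}$] & $h$ [MeV] & $T$ [MeV] & $p$ [MeV\,fm$^{-3}$]\\
\hline
low, $\hat s=2$ & 0.176 & 1036 & 32.2 & 8.4\\
high, $\hat s=2$ & 6.5 & 2675 & 27.7 & 3645\\
low, $\hat s=4$ & 0.176 & 1198 & 68.4 & 19.1\\
\hline
\end{tabular}
\end{center}
The point $T=30$~MeV, $\mu_B=1.3$~GeV is the combination of the two $\hat s=2$ anchors with $\lambda_1=0.7413$ and $\lambda_2=0.2213$. Then $\nu=0.134$, and Eq.~(\ref{two}) gives
\be
p\le0.50\ {\rm GeV\,fm^{-3}},
\ee
whatever the entropy and baryon densities at this point may be. Convexity alone cannot give less than $0.68$~GeV\,fm$^{-3}$ even from all eight anchor pressures, because the function $[\,4.2+2.13\,(|\mu_B|/{\rm MeV}-981)\,]$~MeV\,fm$^{-3}$ lies below all of them.

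The bands of Ref.~\cite{GKM} are recovered from Result 6 by keeping only data on the adiabat under study. They are in general larger than the exact region. On the $\hat s=2$ adiabat at the pressure of the low anchor, Eqs.~(\ref{A}) and (\ref{B}) for that anchor fix $h=1036$~MeV, and Eq.~(A4) of Ref.~\cite{GKM} allows densities up to $1.24$~fm$^{-3}$. The low $\hat s=4$ anchor has $\mu_B+2T=1061.2$~MeV, so Eq.~(\ref{A}) requires
\be
n_B\le\frac{2\cdot1036\,(19.1-8.4)}{1061.2^2-1036^2}\ {\rm fm^{-3}}\approx0.42\ {\rm fm^{-3}}.
\ee
At this edge of the band, the same input thus lowers the largest allowed density by a factor of three.

These examples use a few central values only, and we have not evaluated $L$ and $U$ on the full lattice and perturbative data. Result 3 shows what such an evaluation can achieve. For exact states and $c=1$, it yields everything that follows from Eq.~(\ref{window}), and stability and causality have nothing to add. A narrower region at intermediate $\rho$ requires new physical input, such as a wider reach of the lattice, phase-quenched data or a limit $c<1$. The results above turn each of these into optimal bounds.

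\end{document}
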